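\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\surg}{\mathcal{S}^0}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\wh}{Wh}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Every Good Boundary Link has a Trivial Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every good boundary link bounds Seifert surfaces with a homotopically trivial Lagrangian. This extends a theorem of Freedman and Krushkal from one family of Whitehead doubles to all good boundary links, and removes the need for handle slides. The conclusion cannot be strengthened to the trivial$^+$ condition of Cha, Kim and Powell, which implies that a link is freely slice. We prove that the Whitehead double of a link $J$ satisfies this condition, for some Seifert surfaces and after some handle slides, if and only if $J$ is homotopically trivial$^+$.
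\end{abstract}

\maketitle

\section{Introduction}

The topological surgery conjecture in dimension $4$ can be stated as a question about links in $S^3$. A $k$-component boundary link is \emph{good} if some homomorphism from its group onto the free group of rank $k$, sending meridians to a basis, has perfect kernel. The conjecture holds if and only if all good boundary links are \emph{freely slice}, that is, bound flat disks in $D^4$ whose complement has fundamental group freely generated by meridians \cite[p.~243]{FQ}. The basic examples of good boundary links are the untwisted Whitehead doubles $\wh(J)$ of links $J$ with vanishing linking numbers. (The recent preprint \cite{O} announces a counterexample to disk embedding, and deduces that the surgery and $s$-cobordism conjectures cannot both hold. Nothing below depends on it.)

The most general slicing theorems ask that certain curves on Seifert surfaces form homotopically trivial links. Freedman and Teichner \cite{FT} proved that $\wh(J)$ is freely slice when $J$ is \emph{homotopically trivial$^+$}, meaning that $J$ together with an untwisted parallel of any one component is homotopically trivial. Cha, Kim and Powell \cite{CKP} extended this to good boundary links with a suitable \emph{Lagrangian}, a zero-framed half-basis of curves on the Seifert surfaces. It has to be homotopically trivial, and to remain so when any one basis curve is added. Such links are called \emph{Lagrangian-trivial$^+$}. If no curve is added, one gets the weaker condition \emph{Lagrangian-trivial}.

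Freedman and Krushkal \cite{FK2} considered the links $\wh\circ\,\mathrm{P}\circ\mathrm{WhL}$, the Whitehead doubles of parallel copies of the Whitehead link. These are universal: the surgery conjecture would follow if they were all freely slice. The main theorem of \cite{FK2} states that they become Lagrangian-trivial after suitable handle slides. That paper leaves open whether more slides and other Seifert surfaces could make them Lagrangian-trivial$^+$; its authors suspect not. Similarly, \cite{CKP} leaves open whether its theorem applies to the Whitehead double of some link that is not homotopically trivial$^+$.

Theorem \ref{main} shows that \emph{every} good boundary link is Lagrangian-trivial, with no handle slides. Theorem \ref{gap} settles both of the questions above: if $J$ is not homotopically trivial$^+$, then no link with the same zero-framed surgery as $\wh(J)$ is Lagrangian-trivial$^+$. So the weaker condition places no restriction on a good boundary link, while the stronger one holds for no Whitehead doubles beyond those of \cite{FT}. We do not decide whether the remaining doubles are freely slice.

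Section \ref{results} states the two theorems and proves the first, in two steps. The first step removes the Milnor invariants of a Lagrangian up to any given length. It uses a formula which, for triple linking numbers on a genus three surface, goes back to Park \cite{P}; see also Park and Powell \cite{PP}. This step adds components to the Lagrangian, so repeating it does not lead to homotopy triviality. The second step removes all non-repeating invariants of length greater than $3k+1$, however many components there are. The idea of using the $2$-Engel relation to obtain such a uniform bound is due to Freedman and Krushkal \cite{FK1}. Section \ref{gap section} proves the second theorem. It takes place in the free cover of the zero-framed surgery, a setting familiar from the A-B slice problem \cite{FL}.

\section{Main results}\label{results}

Let $L$ be a boundary link with disjoint connected Seifert surfaces $S=S_1\cup\dots\cup S_k$. A \emph{symplectic basis} is a basis of $H_1(S)$ consisting of simple closed curves $a_1,b_1,\dots,a_g,b_g$, disjoint except that $a_i$ crosses $b_i$ once. The link $B=b_1\cup\dots\cup b_g$ is a \emph{Lagrangian} of $L$ if its linking numbers vanish and $S$ induces the zero framing on it. We call $L$ \emph{Lagrangian-trivial} if, for some choice of $S$, it has a homotopically trivial Lagrangian. As with the surfaces constructed in \cite{FK2}, the Seifert matrix is not required to be block diagonal.

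We call $L$ \emph{Lagrangian-trivial$^+$} if for some $S$ there are a symplectic basis and normal push-offs $b_i'$ of the $b_i$ such that, with $K=b_1'\cup\dots\cup b_g'$, all of the links
\[
K\cup a_i,\qquad K\cup b_i,\qquad 1\le i\le g,
\]
are homotopically trivial. This covers the hypotheses of the slicing theorems in \cite{CKP} and \cite{FK2}. The zero-framed surgery on $L$ is denoted $\surg(L)$.

\begin{theorem}\label{main}
Every good boundary link is Lagrangian-trivial.
\end{theorem}

\begin{theorem}\label{gap}
Let $J$ be a link with vanishing linking numbers, and let $\wh(J)$ be its untwisted Whitehead double, with any clasp signs. The following are equivalent.
\begin{enumerate}
\item[(a)] $J$ is homotopically trivial$^+$.
\item[(b)] $\wh(J)$ is Lagrangian-trivial$^+$.
\item[(c)] $\surg(\wh(J))\cong\surg(L)$ for some Lagrangian-trivial$^+$ link $L$.
\end{enumerate}
\end{theorem}

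Handle slides preserve $\surg$, so (c) allows for arbitrary slides. The Whitehead link with two parallel copies of each component is homotopically essential. Hence $\wh\circ\,\mathrm{P}\circ\mathrm{WhL}$ fails (c) as soon as either component is taken more than once. So does the Whitehead double of the Borromean rings.

We fix notation for Milnor groups. Write $\Gamma_1G=G$, $\Gamma_{q+1}G=[G,\Gamma_qG]$ and $x^h=h^{-1}xh$. For an $r$-component link $\gamma$ in an integral homology sphere, $M(\gamma)$ is the largest nilpotent quotient of the link group in which each meridian commutes with its conjugates. For the unlink this is the free Milnor group $MF_r$, which is torsion-free. We say that $\gamma$ is \emph{h-trivial} if its $\bar\mu$-invariants with non-repeating indices vanish; in $S^3$ this means homotopically trivial. It is \emph{almost trivial} if its proper sublinks are h-trivial. Below, $\alpha$ and $\alpha_j$ are knots disjoint from $\gamma$.
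\begin{enumerate}
\item[(M1)] $\gamma$ is h-trivial if and only if its group has a homomorphism to $MF_r$ sending the meridians to conjugates of the respective generators. Any such homomorphism induces $M(\gamma)\cong MF_r$.
\item[(M2)] $\gamma\cup\alpha$ is h-trivial if and only if $\gamma$ is h-trivial and $\alpha=1$ in $M(\gamma)$. For any $\gamma\subset S^3$, if $\alpha=1$ in $M(\gamma)$, then $\gamma\cup\alpha$ is link homotopic to the split union of $\gamma$ and an unknot.
\item[(M3)] The kernel of $M(\gamma\cup\alpha)\to M(\gamma)$ is abelian.
\item[(M4)] Suppose that the links $\gamma\cup\alpha_j$ are almost trivial and that $\alpha$ is a product of conjugates of the $\alpha_j^{w_j}$ in $M(\gamma)$. Then $\gamma\cup\alpha$ is almost trivial, and $\bar\mu(\gamma\cup\alpha)=\sum_j w_j\,\bar\mu(\gamma\cup\alpha_j)$ for each non-repeating invariant of length $r+1$.
\end{enumerate}
These facts come from \cite{Mi1,Mi2}. Apart from the statement about link homotopy, they use only Milnor's presentation of the nilpotent quotients, the Magnus expansion and cyclic symmetry, all of which are available in homology spheres, cf.~\cite{T}.

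We will often \emph{attach a tube} to $S_s$ along a loop $x\subset S^3\sm S$ based just off $S_s$, on a chosen side. The meridian of the tube is a split unknot, and we add it to $B$ as the last component. The dual curve, pushed off to the chosen side, is homotopic to $x$.

\subsection{Short Milnor invariants}

Let $B$ be a Lagrangian, $F$ the free group on its meridians $m_1,\dots,m_g$, and $V=H_1(F)$. For a curve $x\subset S$, let $\theta^\pm x\in V$ be the homology classes of its two push-offs in $S^3\sm B$. Then $\theta^\pm b_i=0$ and $\theta^+a_i-\theta^-a_i=\pm m_i$.

Say that a link has \emph{depth $q$} if its longitudes lie in $\Gamma_q$ of its group. Every Lagrangian has depth $2$. If $B$ has depth $q\geq 2$, its longitudes define elements $\lambda_i$ of $\mathcal L_q(V)=\Gamma_qF/\Gamma_{q+1}F$, the degree $q$ part of the free Lie ring on $V$. The element
\[
\mu(B)=\sum_i m_i\otimes\lambda_i
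\]
lies in the kernel $D_q(V)$ of the bracket $V\otimes\mathcal L_q(V)\to\mathcal L_{q+1}(V)$. It vanishes exactly when $B$ has depth $q+1$.

We use the following description of $D_q(V)$ from \cite[Sections 1.3, 1.4]{CST}, which builds on \cite{C}. For a vertex-oriented unitrivalent tree $t$ with $q+1$ leaves $v$, labeled by $x_v\in V$, put $\eta(t)=\sum_v x_v\otimes t_v$, where $t_v$ is the bracket obtained by rooting $t$ at $v$. Then $D_q(V)$ is generated by the elements $\eta(t)$, together with $\frac12\eta(t)$ for those $t$ which consist of two copies of a labeled rooted tree joined at their roots. The labels may be taken to be basis vectors. When the labels of the tree (respectively, of the rooted tree) are distinct basis vectors, the generator is $\pm\mu(\Lambda)$ for a link $\Lambda$ obtained by iterated Bing doubling from the Hopf link (respectively, the Whitehead link).

Call these links $\Lambda$ \emph{models}, of Hopf or Whitehead type. If $\Lambda$ has $p$ components, let $\Lambda(x_1,\dots,x_p)\in D_q(V)$ be the image of $\mu(\Lambda)$ when its meridians are sent to $x_1,\dots,x_p\in V$. For Hopf type this is linear in $x_1$. For Whitehead type it is quadratic in $x_1$, with cross terms of Hopf type.

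\begin{claim}\label{move}
Let $B$ have depth $q$, let $\Lambda$ be a model, and let $a_{i_1},\dots,a_{i_p}$ be distinct basis curves on one surface $S_s$. For either choice of sign, $S$ carries a Lagrangian $\bar B$ of depth $q$, with $[\bar b_i]=[b_i]$ in $H_1(S)$, such that
\[
\mu(\bar B)=\mu(B)\pm\big(\Lambda(\theta^+a_{i_1},\dots,\theta^+a_{i_p})-\Lambda(\theta^-a_{i_1},\dots,\theta^-a_{i_p})\big).
\]
\end{claim}

\begin{proof}
We use the homological description of $\mu$, cf.~\cite{CGO}. Let $\kappa\in H^2(F/\Gamma_qF;\mathcal L_q(V))$ classify the central extension $F/\Gamma_{q+1}F$. For a closed oriented $3$-manifold $N$ and $\rho\colon\pi_1N\to F/\Gamma_qF$, put
\[
\mu(N,\rho)=\rho_*[N]\cap\kappa\in V\otimes\mathcal L_q(V).
\]
This is natural under homomorphisms between free nilpotent groups of class $q-1$, since they lift to the free groups. A $g$-component link with zero linking numbers has depth $q$ if and only if its zero-framed surgery admits a $\rho$ inducing the standard isomorphism on $H_1$. In that case $\mu(N,\rho)$ is the invariant $\mu$ of the link, up to a universal sign. Indeed, $\rho$ lifts to $F/\Gamma_{q+1}F$ on the link exterior, and $\lambda_i$ is the obstruction to extending the lift over the $i$th surgery disk.

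Let $N=\surg(\Lambda)$. The link $\Lambda$ has a bridge position in which each component has one maximum. This is so for the Hopf and Whitehead links, and Bing doubling preserves it if the two clasps are put at the maximum and the minimum. The exterior $H$ of the bridges in the upper ball is a handlebody of genus $p$, with $\pi_1H$ free on the meridians. Its complement $\bar H$ in $N$ is the corresponding lower handlebody with solid tori attached along longitudinal annuli, so it is also a handlebody.

Choose a genus $p$ subsurface $R\subset S_s$ with connected boundary which contains the curves $a_{i_j},b_{i_j}$ and misses the other basis curves. Identify $R$ with $\partial H$ minus a disk, so that the $b_{i_j}$ bound disks in $H$ and $a_{i_j}$ is homologous to the $j$th meridian of $\Lambda$. This can be done with either orientation, since $H$ has a reflection acting trivially on $\pi_1H$. As $H_1(N)=\Z^p$, the maps from $H_1(R)$ to $H_1(H)$ and $H_1(\bar H)$ have the same kernel. After disk slides, $\bar H$ therefore has a complete system of meridian curves $\bar b_{i_j}\subset R$ homologous to the $b_{i_j}$. Replacing $b_{i_j}$ by $\bar b_{i_j}$ gives the Lagrangian $\bar B$.

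Surgery on the curves $b_{i_j}\times 0$ in $R\times[-1,1]$, with the surface framing, amounts to attaching $2$-handles to both halves of this product and gluing the halves along a disk. The result is $H\natural{-H}$. Thus
\[
\surg(B)=Z\cup(H\natural{-H}),\qquad \surg(\bar B)=Z\cup(\bar H\natural{-\bar H})
\]
for the same manifold $Z$. Let $\rho\colon\pi_1\surg(B)\to F/\Gamma_qF$ be the standard map. Since $\Lambda$ has depth $q$, the curves $\bar b_{i_j}$ lie in $\Gamma_q\pi_1H$. So $\rho$ kills both of their push-offs and extends over the complex $\surg(B)\cup_Z\surg(\bar B)$. Curves in $Z$ generate $H_1(\surg(\bar B))$ and link $b_i$ and $\bar b_i$ equally, so the extension is standard on $H_1(\surg(\bar B))$. Hence $\bar B$ has depth $q$.

In this complex, the two fundamental classes differ by the class of the union of $H\natural{-H}$ and $\bar H\natural{-\bar H}$, which is $N\#{-N}$. On the two summands $\rho$ sends the $j$th meridian of $\Lambda$ to $\theta^+a_{i_j}$ and $\theta^-a_{i_j}$ in homology. Naturality gives the formula. Its sign is determined by the orientation chosen above.
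\end{proof}

\begin{claim}\label{deep}
A good boundary link has a Lagrangian of depth $q$, for every $q$.
\end{claim}

\begin{proof}
Call $B$ \emph{triangular} if, for each $i$, one of $\theta^\pm a_i$ lies in the span of $m_1,\dots,m_{i-1}$. By \cite[Definition 1.1 and Corollary 2.2]{CKP}, with the letters $a$ and $b$ exchanged, a good boundary link has a symplectic basis in which $\lk(b_i^\pm,b_j)=0$ for all $i,j$, $\lk(a_i^\pm,b_j)=0$ for $j>i$, and one of $\lk(a_i^\pm,b_i)$ is zero. So it has a triangular Lagrangian. Triangularity depends only on the classes $[b_i]\in H_1(S)$. It is therefore preserved by Claim \ref{move}, and it is also preserved by attaching tubes.

Suppose that $B$ is triangular of depth $q$. Write $\mu(B)$ as a sum of terms $\pm\Lambda(m_i,x)$, where $x=(x_2,\dots,x_p)$ is a list of vectors, and call $i$ the \emph{height} of the term. Consider one term. Choose a side $\epsilon$ and an orientation of $a_i$ such that
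\[
\theta^{-\epsilon}a_i=y\in\langle m_1,\dots,m_{i-1}\rangle,\qquad\theta^{\epsilon}a_i=m_i+y.
\]
Attach $p-1$ tubes to the surface containing $a_i$, on the side $\epsilon$, so that $\theta^\epsilon$ takes the values $x$ on their dual curves. Let $x'$ be the values of $\theta^{-\epsilon}$ on these curves. Claim \ref{move} allows us to replace $\Lambda(m_i,x)$ by
\[
\Lambda(m_i,x)-\Lambda(m_i+y,x)+\Lambda(y,x'),
\]
leaving the other terms unchanged. Expand this in the first variable. A term of Hopf type is replaced by terms of Hopf type and smaller height. A term of Whitehead type is replaced by terms of Whitehead type and smaller height, together with terms of Hopf type. So we can remove all terms of Whitehead type in order of decreasing height, and then all terms of Hopf type. After finitely many steps we have a triangular Lagrangian of depth $q+1$.
\end{proof}

\subsection{An Engel relation}

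The next claim is a variant of the classical theorem that $2$-Engel groups have class at most $3$ \cite{Le}. Its hypothesis concerns only a generating set.

\begin{claim}\label{engel}
Let $c\mapsto c^+$ and $c\mapsto c^-$ be homomorphisms $\Phi\to G$, and put $d(c)=(c^+)^{-1}c^-$. Suppose that every $d(c)$ commutes with its conjugates in $G$. Then the subgroup $Q$ generated by the $d(c)$ is normalized by all $c^+$, and it is nilpotent of class at most $3$.
\end{claim}

\begin{proof}
The identity $d(cz)=d(c)^{z^+}d(z)$ gives the first assertion. Fix $z\in\Phi$ and put $y=d(z)$. The elements $g=d(c)^{z^+}$, $c\in\Phi$, generate $Q$, and each of $g$, $y$, $gy$ has abelian normal closure. Regard the normal closure $A$ of $y$ as a right $\Z G$-module, written additively. For $h\in G$, the relations $[gy,g^hy^h]=1=[g,g^h]$ give $y\cdot(g^h+h)=y\cdot(hg+1)$. With $\xi=g-1$, this reads
\begin{equation}\label{linear}
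y\cdot h^{-1}\xi h=y\cdot h\xi .
\end{equation}
Take three such generators $g_i=1+\xi_i$. The set $A\xi_i$ lies in the normal closure of $g_i$, so $\xi_ir\xi_i$ annihilates $A$ for all $r\in\Z G$. In particular $g_i^{-1}$ acts as $1-\xi_i$. Abbreviate $(12)=y\cdot\xi_1\xi_2$, $(123)=y\cdot\xi_1\xi_2\xi_3$, and so on.

Taking $\xi=\xi_1$ and $h=g_2$ in \eqref{linear} gives $(12)=2(21)$. By symmetry, $3(12)=0$ and $(12)=-(21)$. Taking $h=g_2g_3$ and canceling the terms of lower degree gives
\[
(123)-(213)-(312)+(321)=(231).
\]
By the previous relations this reduces to $(231)=(123)+(312)$. Permuting the indices cyclically gives $(312)=(231)+(123)$. Adding the two, $2(123)=0$, and so $(123)=0$.

Thus $[[[y,g_1],g_2],g_3]=1$ for all $g_i$ in a generating set of $Q$, and $y$ lies in the third term of the upper central series of $Q$. The elements $y=d(z)$ generate $Q$.
\end{proof}

We now realize the hypothesis of Claim \ref{engel} by changing the Seifert surfaces.

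\begin{claim}\label{split}
Let $B=\delta\cup b$ be a Lagrangian of a $k$-component boundary link $L$, and suppose that the component $b$ lies in $\Gamma_{3k+1}M(\delta)$. Then $L$ has a Lagrangian which is link homotopic to the split union of $\delta$ and an unlink.
\end{claim}

\begin{proof}
We use the following observation twice. Let $X\subset S^3$ be a $2$-complex with connected complement, and let $\gamma\subset X$ be a link whose components are part of a basis of $H_1(X)$. Then $\pi_1(S^3\sm X)\to M(\gamma)$ is onto. Indeed, it is onto on $H_1$ by Alexander duality, and $M(\gamma)$ is nilpotent.

Write $S$ as a boundary connected sum of a genus one surface $\Theta\supset b$ and a surface $S^*=S_1^*\cup\dots\cup S_k^*$ containing $\delta$. View $\Theta$ as a disk with two bands, with $b$ running once over one of them, $\beta$. Choose a base point on each $S_s^*$ away from $\delta$, and join it to a base point of $S^3\sm\delta$.

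\smallskip
\emph{Step 1.} For each $s$, attach tubes to the positive side of $S_s^*$ along finitely many loops in $S^3\sm S$ which generate $M(\delta)$. We keep the names of the surfaces. Let $\delta_1$ be the split union of $\delta$ and the meridians of these tubes. Deleting small balls around the new components defines a homomorphism $M(\delta)\to M(\delta_1)$. Let $G_0$ be its image, so that $b\in\Gamma_{3k+1}G_0$.

The two push-offs give homomorphisms $c\mapsto c^\pm$ from $\Phi_s=\pi_1(S_s^*)$ to $M(\delta_1)$. By construction, $G_0\subset\{c^+:c\in\Phi_s\}$ for each $s$. If $b_i$ is a component of $\delta$, then $d(a_i)=(a_i^+)^{-1}a_i^-$ is a meridian of $b_i$, and these meridians generate $G_0$.

Let $G$ be the quotient of $M(\delta_1)$ in which $d(c)$ is made to commute with its conjugates, for all $s$ and all $c\in\Phi_s$. Let $\bar G_0\subset G$ be the image of $G_0$, and let $Q_s\subset G$ be generated by $d(\Phi_s)$. By Claim \ref{engel}, the $k$ subgroups $Q_s\cap\bar G_0$ are normal in $\bar G_0$ and have class at most $3$. They generate $\bar G_0$. By Fitting's theorem, the class of a product of normal nilpotent subgroups is at most the sum of their classes. Hence $\Gamma_{3k+1}\bar G_0=1$, and $b=1$ in $G$. Only finitely many of the added relations are needed for this. Let $c_1,\dots,c_r$ be the loops which occur in them.

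\smallskip
\emph{Step 2.} Represent the $c_j$ by disjoint embedded arcs in $S^*$, with endpoints in small disks about the base points. This is possible because crossings can be pushed off the ends of the arcs. Attach a thin tube along the positive push-off of each arc, and call the resulting surface $S'$. Let $u_j$ be the meridian of the $j$th tube and $u=\bigcup u_j$. Then $u$ is a split unlink, and $\delta_1\cup u\cup b$ is a Lagrangian on $S'$.

Between the $j$th tube and its arc there is a vertical disk $\Delta_j$. These disks are disjoint, lie on the positive side of $S'$, and meet $S'$ only in their boundaries $e_j$. The negative push-off $e_j^-$ runs through the inside of the tube, passing once through $u_j$, and returns below $S^*$ along the arc. Up to conjugation and inversion, therefore,
\[
e_j^-=z_j\,c_j^+(c_j^-)^{-1}\quad\text{in }M(\delta_1\cup u),
\]
where $z_j$ is a meridian of $u_j$. Modulo the $e_j^-$, each $d(c_j)$ is conjugate to $z_j$, and so commutes with its conjugates. By Step 1, $b$ lies in the normal closure of the $e_j^-$ in $M(\delta_1\cup u)$.

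\smallskip
\emph{Step 3.} Write $b^{-1}$ as a product of conjugates of the $(e_j^-)^{\pm1}$. The complex $X=S'\cup\bigcup\Delta_j$ has $H_2(X)=0$ and $H_1(X)=H_1(S)\oplus\langle u_1,\dots,u_r\rangle$. By the observation, the conjugating elements can be represented in its complement.

Each $e_j^-$ bounds a disk, a slight enlargement of $\Delta_j$, which meets $S'$ only in $e_j$ and so misses $L\cup\Theta$. For each factor of the product take a parallel copy of the appropriate disk. Join its boundary to the band $\beta$ by an arc realizing the conjugating element. Choose these arcs disjoint, with interiors missing $S'$ and the disks. Now push $\beta$ along the arcs and across the disks. This is an isotopy of $L\cup\Theta$, and the moved parts of $\beta$ end up near the arcs and the curves $e_j^-$, away from the rest of $S'$. We obtain new Seifert surfaces for a link isotopic to $L$.

On these surfaces the framed link $\delta_1\cup u$ is unchanged. The curve $b$ has become a curve $\bar b$ which is trivial in $M(\delta_1\cup u)$. In particular it has zero linking number with the other components. It is isotopic to $b$ as a framed knot, so its framing is zero. Thus $\delta_1\cup u\cup\bar b$ is a Lagrangian, and (M2) completes the proof.
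\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Claim \ref{deep}, a $k$-component good boundary link has a Lagrangian $B$ of depth $3k+1$. Each component of $B$ lies in $\Gamma_{3k+1}$ of the Milnor group of the others. This property is preserved by link homotopy, by deleting components and by adding split unknots. So Claim \ref{split} can be applied repeatedly. After $j$ applications we have a Lagrangian link homotopic to the split union of $b_{j+1}\cup\dots\cup b_g$ and an unlink. For $j=g$ it is homotopically trivial.
\end{proof}

Goodness was used only in Claim \ref{deep}. Any $k$-component boundary link is Lagrangian-trivial once it has a Lagrangian whose Milnor invariants of length at most $3k+1$ vanish.

\section{The gap}\label{gap section}

Here we prove Theorem \ref{gap}. The implication (a)$\Rightarrow$(b) is shown in \cite{CKP}, using the standard genus one surfaces, and (b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(a), we show that in the free cover a trivial$^+$ basis makes all links of a certain kind h-trivial. We then find such a link which detects the Milnor invariants of $J$.

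Let $W=\surg(\wh(J))$. It is obtained from $S^3$ by replacing each solid torus $\nu(J_i)$ with the exterior of the attaching circle in the boundary of a kinky handle with one double point \cite[Section 6.1]{GS}. That exterior is a copy of $\Pi\times S^1$, where $\Pi$ is a pair of pants, with two boundary tori identified by the plumbing map, which exchanges base and fiber. The fibers are longitudes of $J_i$. Call the identified torus $T_i$.

It follows that $W$ cut along the $T_i$ is the exterior $E\subset S^3$ of two untwisted parallel copies of $J$. The longitudes $\lambda_i^+,\lambda_i^-$ of the two copies of $J_i$ are fibers, and cobound an annulus $A_i\subset E$ with core $J_i$. In $W$ they form a basis of $H_1(T_i)$. Each of them bounds a surface in $E$, since the linking numbers vanish. A spanning arc of $A_i$ closes up to a loop $t_i$, and $t_1,\dots,t_k$ is a basis of $H_1(W)$.

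The tori $T_i$ define a cover $\wt W$ with free deck group, which is a tree of copies of $E$. Its first homology is generated by curves on the lifted tori, hence by longitudes, so $H_1(\wt W)=0$. Take the union of the copies of $E$ in a finite subtree, and fill each boundary torus so as to kill the longitude of the adjacent omitted copy. For the same reason, the result is an integral homology sphere $Y$. We always take the subtree large enough to contain the compact sets under discussion.

Fix a copy $E_*$ of $E$, and let $V_i^\pm$ be the part of $Y$ beyond the boundary torus of $E_*$ containing $\lambda_i^\pm$. Then $H_1(V_i^\pm)\cong\Z$ is generated by $\lambda_i^\pm$. Put
\[
U_i=V_i^-\cup A_i\cup V_i^+ .
\]
The sets $U_i$ are disjoint, and $H_1(U_i)\cong\Z$ is generated by $J_i\subset E_*$. We call the class of a cycle in $H_1(U_i)$ its \emph{weight}.

\subsection{Links near the surfaces}

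The first claim is a general statement, valid in any integral homology sphere. It allows a trivial$^+$ condition to be transferred from given curves to their homology classes.

\begin{claim}\label{exchange}
Let $X_1,\dots,X_n\subset Y$ be the interiors of disjoint compact connected $3$-manifolds, and let $K=\bigcup K_j$ be an h-trivial link, with sublinks $K_j\subset X_j$. Suppose that each $H_1(X_j;\Q)$ is spanned by knots in $X_j\sm K$ which are trivial in $M(K)$. For each $j$, let $\gamma_j$ be empty or a knot in $X_j$ whose class in $H_1(X_j;\Q)$ lies in the span of the components of $K_j$. Put $\gamma=\bigcup\gamma_j$. Then $\gamma\cup\alpha$ is h-trivial for every $j$ and every knot $\alpha\subset X_j\sm\gamma_j$ with $\lk(\alpha,\gamma_j)=0$.
\end{claim}

\begin{proof}
Fix finitely many spanning knots as in the hypothesis, and call them \emph{test knots}. We may assume that $\gamma$ misses $K$. We show that the hypothesis persists when $K_1$ is replaced by $\gamma_1$. Put $\delta=K\sm K_1$. The image of $\pi_1X_1$ in $M(\delta)$ is a finitely generated torsion-free nilpotent group with finite abelianization, so
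\begin{equation}\label{dies}
\pi_1X_1\to M(\delta)\quad\text{is trivial.}
\end{equation}
If $\gamma_1$ is empty there is nothing more to check. Otherwise $\delta\cup\gamma_1$ is h-trivial by (M2). Change each test knot in $X_1$ by a homotopy in $X_1\sm K$, so that it misses $\gamma_1$ and has zero linking number with it.

Let $\tau$ be any test knot. By (M2), $K\cup\tau$ is h-trivial. By \eqref{dies}, (M1) and (M3), the map $\pi_1(X_1\sm\tau)\to M(\delta\cup\tau)$ has torsion-free abelian image. It kills each component of $K_1$, by (M2). The class of $\gamma_1$ lies in the span of these components in $H_1(X_1\sm\tau;\Q)$. This is clear if $\tau\not\subset X_1$, and otherwise it holds because $\tau$ has zero linking number with all the curves involved. So $\gamma_1=1$ in $M(\delta\cup\tau)$. Applying (M2) twice, $\tau=1$ in $M(\delta\cup\gamma_1)$, as required.

Repeating this, we find that $\gamma$ itself satisfies the hypothesis on $K$. By \eqref{dies} for $\gamma$ and (M3), the map $\pi_1(X_j\sm\gamma_j)\to M(\gamma)$ has torsion-free abelian image. It kills the test knots, which span the kernel of $\lk(\,\cdot\,,\gamma_j)$ on $H_1(X_j\sm\gamma_j;\Q)$. Hence it kills $\alpha$.
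\end{proof}

From now on assume (c), and identify $W$ with $\surg(L)$. Cap off the Seifert surfaces carrying the trivial$^+$ basis to get closed surfaces $\Sigma=\Sigma_1\cup\dots\cup\Sigma_k\subset W$. Let $B_s\subset H_1(\Sigma_s;\Q)$ be the Lagrangian subspace spanned by the curves $b_i$ on $\Sigma_s$.

The complement of $\Sigma$ is connected, so $\Sigma$ defines an epimorphism from $\pi_1W$ to the free group of rank $k$. It kills the perfect group $\pi_1\wt W$. Since free groups of finite rank are Hopfian, its kernel is exactly $\pi_1\wt W$. Hence the $\Sigma_s$ lift to $\wt W$, and the lifts cut $\wt W$ into copies of $W\sm\Sigma$. Choose disjoint product neighborhoods of the $\Sigma_s$ containing the push-offs $b_i'$, and lift them too.

\begin{claim}\label{cover}
Let $X_1,\dots,X_n$ be the neighborhoods of distinct lifts of surfaces $\Sigma_s$. Let $\gamma_j\subset X_j$ be empty or a knot whose class lies in the corresponding $B_s$. Then the conclusion of Claim \ref{exchange} holds in $Y$.
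\end{claim}

\begin{proof}
Let $K=\bigcup b_i'\subset S^3$. By (M1) and (M2), the map $\pi_1(S^3\sm K)\to MF_g$ kills all $a_i$ and $b_i$, and hence every loop on the Seifert surfaces. It is therefore induced by a map to the classifying space of $MF_g$ which is constant near these surfaces. The surgery on $L$ takes place where this map is constant. We obtain a map $f$ on $W\sm K$ which is constant near $\Sigma$.

On each copy of $W\sm\Sigma$ which meets $\bigcup X_j$, use $f$, with a separate set of generators of one large free Milnor group for each copy. Extend by the constant map over the rest of $Y$. Kill the generators belonging to the lifts of the $b_i'$ which lie outside $\bigcup X_j$. By (M1), the lifts lying in $\bigcup X_j$ form an h-trivial link, and all loops on the lifted surfaces are trivial in its Milnor group. Apply Claim \ref{exchange}.
\end{proof}

\subsection{Recovering the link $J$}

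We first move the surfaces off the tori.

\begin{claim}\label{compress}
Isotopies and surgeries along disks transform $\Sigma$ into a surface $\Sigma^0$ disjoint from the $T_i$.
\end{claim}

\begin{proof}
Let $\mathcal T$ be the union of the tori $T_i$ and $\partial\nu(J_i)$. Among the surfaces obtainable in this way, choose one meeting $\mathcal T$ transversely in the fewest circles. Compress it inside the pieces $\Pi\times S^1$ until it is incompressible there, and call the result $\Sigma^0$. Its components still lift to $\wt W$.

By minimality, all circles of $\Sigma^0\cap\mathcal T$ are essential in $\mathcal T$, and no component of $\Sigma^0\cap(\Pi\times S^1)$ is a boundary-parallel annulus. A connected two-sided incompressible surface in $\Pi\times S^1$ with nonempty essential boundary, other than such an annulus, is isotopic to a union of fibers or to a surface transverse to all fibers \cite[Section 1.2]{H}. In the second case it meets all three boundary tori.

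Suppose that $\Sigma^0$ meets $T_i$. Lift a component which meets $T_i$, and consider a bi-infinite chain of copies of $\Pi\times S^1$, glued along lifts of $T_i$, in which the lifted component meets one of these tori. By compactness there are a first and a last torus of the chain which it meets. Just beyond each of these two tori it has a piece which misses a boundary torus of $\Pi\times S^1$, and so is isotopic to a union of fibers. Thus $\Sigma^0\cap T_i$ contains curves of both slopes $\lambda_i^+$ and $\lambda_i^-$. This is impossible, since its components are disjoint.
\end{proof}

We apply the isotopies to $\Sigma$ and its neighborhoods as well. Call the disks added in the surgeries \emph{scars}. Shrinking them by ambient isotopies, we arrange that each surgery curve misses the earlier scars, and that in the end all scars miss the annuli $A_i$. Let $\Sigma_s^0$ be the possibly disconnected surface obtained from $\Sigma_s$. It is $\Sigma_s$ with disjoint annuli removed and scars added. Each lift of $\Sigma_s$ determines a lift of $\Sigma_s^0$.

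If $Z\subset H_1(\Sigma_s;\Q)$ is spanned by the surgery curves, then $H_1(\Sigma_s^0;\Q)=Z^\perp/Z$. The image $B_s^0$ of $B_s\cap Z^\perp$ in this quotient is Lagrangian for the intersection form.

\begin{claim}\label{weight}
Suppose that $t_i\cdot\Sigma_s\neq0$. Then some lift of $\Sigma_s^0$ carries a cycle which is contained in $U_i$, has nonzero weight, and represents a class in $B_s^0$.
\end{claim}

\begin{proof}
Fix a lift $\wt\Sigma$ of $\Sigma_s^0$. Some line covering $t_i$ has nonzero intersection number with it. Let $E_n$, $n\in\Z$, be the copies of $E$ along this line. In this proof we write $A_n$, $\lambda_n^\pm$ for the copies of $A_i$, $\lambda_i^\pm$ in $E_n$. The numbering is such that $\lambda_n^+$ and $\lambda_{n+1}^-$ lie on the torus $E_n\cap E_{n+1}$. These tori miss $\wt\Sigma$, and so give an orthogonal decomposition
\[
\mathcal H:=H_1(\wt\Sigma;\Q)=\bigoplus_n\mathcal H_n ,
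\]
where $\mathcal H_n$ comes from the components lying between $E_{n-1}\cap E_n$ and $E_n\cap E_{n+1}$.

Since $\lambda_n^\pm$ bounds in $E_n$, there are classes $v_n^\pm\in\mathcal H_n$ with $x\cdot v_n^\pm=\lk(x,\lambda_n^\pm)$ for all $x\in\mathcal H$. Orient $A_n$ so that $\partial A_n=\lambda_n^+-\lambda_n^-$, and orient $C_n=\wt\Sigma\cap A_n$ so that $x\cdot C_n=x\cdot A_n$. Then
\[
[C_n]=v_n^+-v_n^- .
\]
Let $r_n$ be the class of $C_n$ in $H_1(A_n)=\Z$. Up to sign, $\sum r_n$ is the intersection number of $\wt\Sigma$ with the line. So $\sum r_n\neq0$.

Let $\varepsilon=\pm1$ be the linking number of $\lambda_n^+$, pushed into $E_{n+1}$, with $\lambda_{n+1}^-$, pushed into $E_n$. It does not depend on $n$. If $E_n$ is translated to $E_*$, then any cycle $pC_n+x$ with $x\in\bigoplus_{m\neq n}\mathcal H_m$ is carried into $U_i$. Its weight is
\begin{equation}\label{w}
p\,r_n+\varepsilon\,x\cdot(v_{n-1}^++v_{n+1}^-),
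\end{equation}
because the class of a cycle in $V_i^+$ or $V_i^-$ is $\varepsilon$ times its linking number with $\lambda_{n+1}^-$ or $\lambda_{n-1}^+$, respectively.

Suppose that the claim fails. Then for each $n$ the linear function \eqref{w} of $(p,x)$ vanishes whenever $p[C_n]+x\in B_s^0$. So it is induced by a functional on $\mathcal H$ which vanishes on $B_s^0$. As $B_s^0$ is Lagrangian, this functional is intersection with some $y_n\in B_s^0$. Comparing with \eqref{w},
\[
y_n=\varepsilon v_{n-1}^++z_n+\varepsilon v_{n+1}^-,\qquad z_n\in\mathcal H_n,\qquad [C_n]\cdot z_n=r_n .
\]
Only finitely many $y_n$ are nonzero. Since $B_s^0$ is isotropic,
\[
0=\sum_n y_n\cdot y_{n+1}
=\varepsilon\sum_n\big(z_n\cdot v_n^++v_{n+1}^-\cdot z_{n+1}\big)
=\varepsilon\sum_n z_n\cdot[C_n]
=-\varepsilon\sum_n r_n ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}, \textup{(c)$\Rightarrow$(a)}]
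The classes $[\Sigma_s]$ are independent in $H_2(W)$, so the matrix $(t_i\cdot\Sigma_s)$ is nonsingular. Renumber the surfaces so that $t_i\cdot\Sigma_i\neq0$ for all $i$. Claim \ref{weight} gives a lift of each $\Sigma_i$, with neighborhood $X_i$, and a cycle of weight $w_i\neq0$ on the associated lift of $\Sigma_i^0$. These $k$ lifts are distinct, since they cover distinct surfaces.

Move the cycle off the scars. Add boundaries of scars to it so that its class in $H_1(X_i;\Q)$ lies in $B_i$, and clear denominators. After a small perturbation it is an oriented link $\sigma_i\subset X_i$. This link consists of circles in $U_i$, whose total weight we still denote by $w_i\neq0$, and parallel copies of scar boundaries, to which we assign weight zero.

Since $t_i\cdot\Sigma_i\neq0$, some lift of $\Sigma_i^0$ meets $A_i\subset E_*$ in a core circle. Push this circle slightly off $A_i$ to get an untwisted parallel $\alpha_i$ of $J_i$. It lies in the neighborhood of a lifted surface, and misses the sets $U_j$ and the scars. Join the components of each $\sigma_j$ by bands in $X_j$, avoiding all $\alpha_i$, to get a knot $\gamma_j$. Each $\alpha_i$ has zero linking number with every component of every $\sigma_j$. By Claim \ref{cover},
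\begin{equation}\label{trivial}
\gamma_1\cup\dots\cup\gamma_k\cup\alpha_i\quad\text{is h-trivial in $Y$, for each $i$.}
\end{equation}

Suppose that $J\cup\alpha_i\subset E_*$ is not h-trivial in $Y$. A minimal sublink which is not h-trivial is almost trivial, and has a nonzero non-repeating invariant $\bar\mu$ involving all of its components. Replace each component $J_j$ of this sublink by one component of $\sigma_j$. Do this one at a time, treating scar boundaries last. The image of $\pi_1U_j$ in the Milnor group of the other components is cyclic, because $H_1(U_j)=\Z$. So a circle of weight $w$ in $U_j$ is conjugate there to $J_j^w$. A scar boundary is trivial there. By (M4), every link obtained in this way is almost trivial, and its invariant is $\bar\mu$ times the product of the weights.

Next replace the chosen circles by the knots $\gamma_j$, again one at a time. In the complement of the other components, $\gamma_j$ is a product of conjugates of the components of $\sigma_j$. By (M4), the resulting link has invariant $\bar\mu\prod w_j\neq0$, where the product is over the components $J_j$ of the sublink. This contradicts \eqref{trivial}.

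Thus $J$ is h-trivial in $Y$, and each $\alpha_i$ is trivial in its Milnor group $MF_k$. The longitudes $\lambda_i^\pm$ are homotopic to $\alpha_i$ in $E_*\sm J$, so they are trivial too. The image of $\pi_1V_i^\pm$ is cyclic and generated by $\lambda_i^\pm$, hence trivial. It follows that $\pi_1(E_*\sm J)\to MF_k$ kills every boundary torus of $E_*$, and so extends over $S^3\sm J$. By (M1) and (M2), each $J\cup\alpha_i$ is homotopically trivial in $S^3$.
\end{proof}

\end{document}
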